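# A short proof of convergence for the quaternionic Monge–Ampère flow on hyperkähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bedulli, Gentili and Vezzoni proved that the quaternionic Monge–Ampère flow exists for all time and converges on every compact hyperhermitian manifold admitting a compatible hyperkähler metric. We give a short proof that needs no separate $C^0$ estimate and no Li–Yau inequality. The Laplacian commutes with the quaternionic Hessian, so the Laplacian of the solution is bounded *linearly* by its oscillation. Green's formula then bounds both quantities at once.

## 1. Introduction

Let $(M,I,J,K)$ be a compact connected hypercomplex manifold of real dimension $N=4n$, with $IJ=-JI=K$. Let $g$ be a hyperhermitian metric, and put
$$\Omega=\tfrac12\big(g(J\cdot,\cdot)+ig(K\cdot,\cdot)\big),\qquad \partial_J=J^{-1}\bar\partial J .$$
Types and the operators $\partial,\bar\partial$ refer to $I$. We do not assume $\partial\Omega=0$. For $f\in C^\infty(M)$, consider the flow
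$$\varphi_t=2\log\frac{(\Omega+\partial\partial_J\varphi)^n}{\Omega^n}-2f,\qquad \Omega+\partial\partial_J\varphi>0,\qquad \varphi(\cdot,0)=0, \tag{1}$$
and the quaternionic Monge–Ampère equation for a function $\psi$ and a constant $b$:
$$(\Omega+\partial\partial_J\psi)^n=e^{f+b}\,\Omega^n,\qquad \Omega+\partial\partial_J\psi>0,\qquad \sup_M\psi=0. \tag{2}$$

**Theorem** ([BGV2, Theorem 1.1]). *Suppose that $(I,J,K)$ admits a compatible hyperkähler metric $\hat g$. Then for every hyperhermitian $g$ and every $f\in C^\infty(M)$, equation (1) has a unique smooth solution on $M\times[0,\infty)$. The normalization*
$$\tilde\varphi=\varphi-\frac{\int_M\varphi\,\Omega^n\wedge\bar\Omega^n}{\int_M\Omega^n\wedge\bar\Omega^n}$$
*converges exponentially in every $C^k$ norm to a smooth function $\varphi_\infty$. The function $\psi=\varphi_\infty-\sup_M\varphi_\infty$ solves (2) for some $b$, and $(\psi,b)$ is the only solution of (2).*

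### Previous work

Alesker and Verbitsky [AV] introduced (2). Alesker [Al] solved it when there is a flat hyperkähler metric, and Dinew and Sroka [DS] solved it on all compact hyperkähler manifolds. The flow was treated in the flat case in [BGV1, Z], and in the above generality in [BGV2].

To my knowledge, the simplest existing proof is that of [BGV2]. Gentili and Vezzoni [GV1] later presented its Laplacian estimate in elliptic form, as a simplification of [DS]. They have also solved (2) for HKT metrics on locally conformally hyperkähler manifolds [GV2].

The second order estimates in [DS, BGV2, GV1, GV2] all take a $C^0$ estimate as input. That estimate is a substantial theorem, proved in increasing generality in [AV, AS, S1, S2]. The proof in [BGV2] uses Sroka's version [S2], which rests on the auxiliary Monge–Ampère method of Guo, Phong and Tong.

### What is new

The main point is that **the $C^0$ theory is not needed for this theorem.** Let $U$ be the supremum norm of the normalized potential and $D$ that of its Laplacian. We prove
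$$D\le C(1+U),\qquad U\le C\,(r^2D+r^{2-N})\quad\text{for all }r>0.$$
The first inequality comes from the maximum principle, and the second from Green's formula. Taking $r$ small bounds both $U$ and $D$. The other steps also become shorter.

| Step | In [BGV2], [GV1] | Here |
|---|---|---|
| $C^0$ bound | A separate theorem [S2] | Green's formula |
| Laplacian bound | Coordinate identities for second derivatives of $J$ | One commutation identity |
| $C^{2,\alpha}$ bound | Chu's extension [Ch] of Evans–Krylov | Classical Evans–Krylov |
| Convergence | Gill's Li–Yau estimate [Gi] | Strong maximum principle |

No result on quaternionic or complex Monge–Ampère equations is used. In particular, the Dinew–Sroka theorem is a consequence of the proof.

Several ingredients have precedents.

- The test function in Section 3 is that of [BGV2, GV1], with the potential normalized. Identity (6) is a real form of their curvature cancellation, and (7) is Lichnerowicz's classical formula.
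- Deducing a $C^0$ bound from a second order inequality goes back to Yau [Y]; see also [We, TW]. There the dependence on $U$ is exponential and further integral estimates are needed. Here the linear dependence makes them unnecessary.
- Writing a determinant equation in Bellman form is a classical device [Ga]. Passing to a uniformly elliptic concave equation, to avoid estimating the real Hessian, is the idea behind [Wa, TWWY, Ch].
- Deducing convergence from the decay of $\operatorname{osc}\varphi_t$ follows Cao [Ca].

### Tools

We use short-time existence for smooth strictly parabolic scalar equations on closed manifolds, the weak and strong maximum principles, and interior Schauder estimates (see [Li]). We also use two classical facts.

**Green's formula** [Au, Theorem 4.13]. On a closed connected Riemannian manifold of dimension $N\ge3$ and volume $1$, there is a kernel $G$ such that, for all smooth $v$,
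$$v(x)-\int v=-\int G(x,y)\,\Delta v(y)\,dy,\qquad |G(x,y)|\le C\,d(x,y)^{2-N}.$$

**The Evans–Krylov estimate for Bellman equations** [Kr]; see also [W]. Let $a_\beta^{ij}(x)$ and $c_\beta(x)$ be families of functions on the unit ball $B_1\subset\mathbb R^N$, with $C^2$ norms at most $\Lambda$. Assume that each matrix $(a^{ij}_\beta)$ is symmetric and at least $\Lambda^{-1}\mathrm{Id}$. Let $v$ be a smooth function with $|v|\le\Lambda$ and
$$v_t=\inf_\beta\{a_\beta^{ij}\partial_i\partial_jv+c_\beta\}\quad\text{on }B_1\times(-\tau,0].$$
Then the $C^{2+\alpha,1+\alpha/2}$ norm of $v$ on $B_{1/2}\times[-\tau/2,0]$ is at most $C$. Here $\alpha\in(0,1)$ and $C$ depend only on $N,\Lambda,\tau$.

## 2. The quaternionic Hessian

Scale $\hat g$ to have volume $1$. From now on, the connection $\nabla$, the curvature $R$, traces, determinants, distances and integrals refer to $\hat g$. We write $\Delta=\sum_k\nabla_k\nabla_k$ on both functions and tensors.

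Identify symmetric 2-tensors with self-adjoint endomorphisms, and call them *hyperhermitian* if they commute with $I,J,K$. The orthogonal projection onto hyperhermitian tensors is
$$(Ps)(X,Y)=\frac14\sum_{q\in\{1,I,J,K\}}s(qX,qY).$$
It is parallel, since $I,J,K$ are. Define the *quaternionic Hessian* by $Hv=P\nabla^2v$. Then
$$\operatorname{tr}(a\,Hv)=\operatorname{tr}(a\,\nabla^2v)\quad\text{for every hyperhermitian }a. \tag{3}$$
In particular, $\operatorname{tr}Hv=\Delta v$.

### The equation in real form

For hyperhermitian $s$, let $\Omega_s=\frac12(s(J\cdot,\cdot)+is(K\cdot,\cdot))$. This is the $(2,0)$-form with $\Omega_s(Z,W)=s(JZ,W)$ for $Z,W\in T^{1,0}M$. Positivity of $\Omega_s$ means that $\Omega_s(Z,J\bar Z)=s(Z,\bar Z)$ is positive for $Z\neq0$, that is, $s>0$.

We have $\partial_Jv(W)=-dv(JW)$. Since $\nabla$ is torsion-free and preserves $I$ and $J$,
$$\partial\partial_Jv(Z,W)=\nabla^2v(JZ,W)-\nabla^2v(Z,JW)=2\,Hv(JZ,W).$$
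Thus $\Omega+\partial\partial_J\varphi=\Omega_h$, where $u=2\varphi$ and $h=g+Hu$.

At a point, split the tangent space into $g$-orthogonal quaternionic lines on which $g^{-1}h$ acts by scalars $\lambda_1,\dots,\lambda_n$. Correspondingly, $\Omega=\sum\sigma_j$ and $\Omega_h=\sum\lambda_j\sigma_j$, with $\sigma_j\wedge\sigma_j=0$. Hence $\Omega_h^n/\Omega^n=\prod\lambda_j$, while $\det h/\det g=\prod\lambda_j^4$.

Setting $F=\log\det g+4f$, we find that (1) is equivalent to
$$u_t=\log\det h-F,\qquad h=g+Hu>0,\qquad u(\cdot,0)=0. \tag{4}$$
Likewise, with $u=2\psi$, equation (2) without its normalization is equivalent to
$$\log\det(g+Hu)-F=4b,\qquad g+Hu>0. \tag{5}$$
(Other conventions for forms give $\partial\partial_Jv=\kappa\,\Omega_{Hv}$ with another constant $\kappa>0$. Then $u(x,t)=\kappa\varphi(x,2t/\kappa)$ satisfies the same equation (4).)

### The commutation identity

**Lemma 1.** *For every smooth function $v$, we have $\Delta Hv=H\Delta v$.*

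*Proof.* Each $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ commutes with $I,J,K$. By pair symmetry, $R(JX,JY)=R(X,Y)$. Applying $I$ to the first Bianchi identity for $X,IX,V$ gives
$$R(V,X)X+R(V,IX)IX=I\,R(X,IX)V .$$
The right side changes sign when $X$ is replaced by $JX$, because $R(JX,IJX)=-R(JX,JIX)=-R(X,IX)$. Adding the two identities yields
$$\sum_{q\in\{1,I,J,K\}}R(V,qX)\,qX=0. \tag{6}$$

A hyperkähler metric is Ricci-flat, so $R$ is divergence-free by the second Bianchi identity. In an orthonormal frame, write $R_{ikjl}=\langle R(e_i,e_k)e_j,e_l\rangle$, $v_j=\nabla_jv$ and $v_{kl}=\nabla_k\nabla_lv$. Commuting derivatives, and summing over repeated indices, we get
$$\begin{aligned}
\nabla_i\nabla_j\Delta v&=\nabla_i\nabla_k\nabla_kv_j
=\nabla_k\nabla_i\nabla_kv_j-R_{ikjl}v_{kl}\\
&=\nabla_k\big(\nabla_k\nabla_iv_j-R_{ikjl}v_l\big)-R_{ikjl}v_{kl}
=\Delta v_{ij}-2R_{ikjl}v_{kl}.
\end{aligned}$$
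In other words,
$$(\nabla^2\Delta v-\Delta\nabla^2v)(X,X)=2\sum_k\nabla^2v\big(e_k,R(e_k,X)X\big). \tag{7}$$
Average (7) over $X,IX,JX,KX$. The right side vanishes by (6), so $P\nabla^2\Delta v=P\Delta\nabla^2v$. Finally, $P$ commutes with $\Delta$ because it is parallel. ∎

## 3. The a priori estimate

Put $\hat u=u-\int_Mu$. By (3), the linearization of the right side of (4) is the elliptic operator
$$Lv=\operatorname{tr}(h^{-1}Hv)=\operatorname{tr}(h^{-1}\nabla^2v).$$
Constants $C$ depend only on $(M,I,J,K,g,\hat g,f)$ and may change from line to line.

**Proposition 2.** *A smooth solution of (4) on $M\times[0,T]$ satisfies*
$$|u_t|\le C,\qquad |\hat u|\le C,\qquad C^{-1}\hat g\le h\le C\hat g,$$
*with $C$ independent of $T$.*

*Proof.* Differentiating (4) in time gives $(\partial_t-L)u_t=0$, and $u_t(\cdot,0)=-4f$. The maximum principle and (4) therefore give
$$|u_t|\le C,\qquad|\hat u_t|\le C,\qquad C^{-1}\le\det h\le C. \tag{8}$$
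Since $h>0$ and $\int_M\Delta u=0$, we also have, at every time,
$$\Delta u=\operatorname{tr}h-\operatorname{tr}g\ge-C,\qquad \int_M|\Delta u|=2\int_M\max(-\Delta u,0)\le C. \tag{9}$$
Let $U$ and $D$ be the maxima of $|\hat u|$ and $|\Delta u|$ over $M\times[0,T]$.

*Step 1: $D$ is bounded linearly by $U$.* Apply $\Delta$ to (4). By Lemma 1, $\Delta h=\Delta g+H\Delta u$, so
$$\begin{aligned}
\partial_t\Delta u&=\operatorname{tr}(h^{-1}\Delta h)-\sum_k\big|h^{-1/2}(\nabla_kh)h^{-1/2}\big|^2-\Delta F\\
&\le L\Delta u+\operatorname{tr}(h^{-1}\Delta g)+C.
\end{aligned}$$
Also $L\hat u=\operatorname{tr}(h^{-1}(h-g))=N-\operatorname{tr}(h^{-1}g)$. Fix $A>0$ with $Ag-\Delta g\ge\hat g$, and set $Q=\Delta u-A\hat u$. Using (8), we obtain
$$(\partial_t-L)Q\le C-\operatorname{tr}\big(h^{-1}(Ag-\Delta g)\big)\le C-\operatorname{tr}h^{-1}.$$

Let $(x_0,t_0)$ be a maximum point of $Q$ on $M\times[0,T]$. If $t_0=0$, then $\Delta u(x_0,t_0)=0$. If $t_0>0$, then $\operatorname{tr}h^{-1}\le C$ at that point, so the eigenvalues of $h$ there are at least $C^{-1}$. Since $\det h\le C$, they are also bounded above.

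In both cases $\Delta u(x_0,t_0)\le C$, so $Q\le C+AU$ everywhere. Together with the lower bound in (9), this gives
$$D\le C+2AU. \tag{10}$$

*Step 2: $U$ is bounded by a small multiple of $D$.* Split the integral in Green's formula at distance $r>0$ from $x$:
$$|\hat u(x,t)|\le CD\int_{B_r(x)}d(x,y)^{2-N}\,dy+Cr^{2-N}\int_M|\Delta u(\cdot,t)|.$$
The first integral is at most $Cr^2$, and the second is bounded by (9). Hence
$$U\le C_1\,(r^2D+r^{2-N}), \tag{11}$$
with $C_1$ independent of $r$ and $T$.

Choose $r$ so that $2AC_1r^2=\frac12$. Substituting (11) into (10) gives $D\le C+\frac12D$. Thus $D\le C$, and then $U\le C$ by (11). Finally, $\operatorname{tr}h=\operatorname{tr}g+\Delta u\le C$ and $\det h\ge C^{-1}$ give the two-sided bound on $h$. ∎

## 4. Proof of the Theorem

### Uniqueness

Suppose that $h_0=g+Hu_0$ and $h_1=g+Hu_1$ are positive. By (3),
$$\log\det h_1-\log\det h_0=\operatorname{tr}\big(a\,\nabla^2(u_1-u_0)\big),\qquad a=\int_0^1\big((1-s)h_0+sh_1\big)^{-1}ds>0 .$$
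So the difference of two solutions of (4) solves a linear parabolic equation with zero initial data, and it vanishes by the maximum principle.

For two solutions $(u_0,b_0)$ and $(u_1,b_1)$ of (5), the left side is the constant $4(b_1-b_0)$. Evaluating at a maximum and at a minimum of $u_1-u_0$ gives $b_0=b_1$. The strong maximum principle then shows that $u_1-u_0$ is constant. Hence (2) has at most one solution.

### Long-time existence

Equation (4) is strictly parabolic, so it has a smooth solution on a maximal interval $[0,T)$. By Proposition 2, $C_0^{-1}\hat g\le h\le C_0\hat g$ on $M\times[0,T)$ for some $C_0$.

Cover $M$ by finitely many small $I$-holomorphic coordinate balls whose concentric half-size balls still cover $M$. Near the closure of each ball, choose a smooth orthonormal frame of the form $e_1,Ie_1,Je_1,Ke_1,\dots,Ke_n$. In this frame $I,J,K$ are constant matrices. Let $\mathcal A$ be the set of constant symmetric matrices that commute with them and have eigenvalues in $[C_0^{-1},C_0]$.

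For $a\in\mathcal A$, apply $\log\lambda\le\lambda-1$ to the eigenvalues of $a^{1/2}ha^{1/2}$. This gives
$$\log\det h\le\operatorname{tr}(ah)-\log\det a-N .$$
At each point equality holds for $a=h^{-1}$, which lies in $\mathcal A$. By (3) and (4), therefore,
$$u_t=\min_{a\in\mathcal A}\big\{\operatorname{tr}(a\nabla^2u)+\operatorname{tr}(ag)-\log\det a-N-F\big\}. \tag{12}$$
Since $a$ commutes with $I$, only the mixed derivatives $\nabla_j\nabla_{\bar k}u=\partial_j\partial_{\bar k}u$ enter $\operatorname{tr}(a\nabla^2u)$. So there are no first order terms in our coordinates. Thus (12) is a uniformly parabolic Bellman equation of the form stated in Section 1, with coefficients uniformly bounded in $C^2$.

Fix $\tau\in(0,T)$. For each $t_0\in[\tau,T)$, the function $u-\int_Mu(\cdot,t_0)$ solves (12). By Proposition 2, it is bounded on $M\times[t_0-\tau,t_0]$ independently of $t_0$. The Evans–Krylov estimate bounds it in $C^{2+\alpha,1+\alpha/2}(M\times[t_0-\tau/2,t_0])$. Differentiating (4) and applying Schauder estimates repeatedly then bounds all its derivatives at time $t_0$, independently of $t_0$. Since $u$ is smooth on $M\times[0,\tau]$, we conclude:
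$$\hat u,\ u_t,\ h,\ h^{-1}\text{ and each of their derivatives are bounded on }M\times[0,T). \tag{13}$$

If $T$ were finite, $u$ would extend smoothly to $t=T$ with $h>0$. Short-time existence would then continue it past $T$. Hence $T=\infty$.

### Convergence

Let $\theta(t)=\operatorname{osc}_Mu_t(\cdot,t)$. Since $(\partial_t-L)u_t=0$, the maximum principle shows that $\theta$ is nonincreasing. We claim that there is $\rho\in(0,1)$ with
$$\theta(t+2)\le\rho\,\theta(t)\quad\text{for all }t\ge0. \tag{14}$$

If not, there are times $t_j$ with $\theta(t_j)>0$ and $\theta(t_j+2)/\theta(t_j)\to1$. Define
$$w_j(x,s)=\frac{u_t(x,t_j+s)-\min_Mu_t(\cdot,t_j)}{\theta(t_j)},\qquad 0\le s\le2 .$$
These functions solve $\partial_sw_j=\operatorname{tr}\big(h(\cdot,t_j+s)^{-1}\nabla^2w_j\big)$, and $0\le w_j\le1$ by the maximum principle. By (13), interior Schauder estimates and the Arzelà–Ascoli theorem, both the coefficients and the $w_j$ converge smoothly on $M\times[1,2]$ along a subsequence.

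The limit $w$ solves a uniformly parabolic linear equation with no zeroth order term. It takes values in $[0,1]$, and $\operatorname{osc}_Mw(\cdot,2)=1$. So $w(\cdot,2)$ attains the maximum value $1$ and is not constant. This contradicts the strong maximum principle and proves (14).

It follows that $|\hat u_t|\le\theta(t)\le Ce^{-2\delta t}$ for some $\delta>0$. By interpolation and (13),
$$\|\hat u_t\|_{C^k(M)}\le C_k\,\|\hat u_t\|_{C^0(M)}^{1/2}\,\|\hat u_t\|_{C^{2k}(M)}^{1/2}\le C_k'\,e^{-\delta t}.$$
Integrating in $t$, we see that $\hat u$ converges exponentially in every $C^k$ norm to a smooth function $u_\infty$, and $g+Hu_\infty\ge C_0^{-1}\hat g$.

By (4), $u_t$ converges uniformly to $\log\det(g+Hu_\infty)-F$. Since $\theta(t)\to0$, this limit is a constant, which we call $4b$. Thus $u_\infty$ solves (5).

Finally, $\tilde\varphi$ equals $\hat u/2$ minus its mean with respect to $\Omega^n\wedge\bar\Omega^n$. It therefore converges exponentially in every $C^k$ norm to a function $\varphi_\infty$ that differs from $u_\infty/2$ by a constant. Hence $\varphi_\infty-\sup_M\varphi_\infty$ solves (2). ∎
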